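\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem 4.1}
\newtheorem*{thmB}{Theorem 4.2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\Zed}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\vect}{\operatorname{vect}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\toto}{\longrightarrow}

\begin{document}

\title[Coprime extensions of Hopf algebras]{Coprime extensions of Hopf
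algebras, Morita equivalence and the Schur--Zassenhaus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abelian extension of Hopf algebras with kernel and quotient of coprime
dimensions is known to split after twisting its multiplication and
comultiplication. We show that this form of the Schur--Zassenhaus theorem does
not extend to arbitrary extensions. For every prime $p$ and every integer $m>1$
prime to $p$, we construct a semisimple Hopf algebra which is an extension of
$\kk\Zed_m$ by a Hopf algebra of dimension $p^n$, and which is not Morita
equivalent to any split extension with a term of dimension $m$. As an
application of the construction, we obtain semisimple Hopf algebras of even
dimension such that no Hopf algebra in their Morita class has a group-like
element of order $2$. We also show that a cocentral coprime extension does split
up to twist when the quotient group fixes a fibre functor of the kernel.
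\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the analogue for Hopf algebras of the
Schur--Zassenhaus theorem, according to which an extension of finite groups of
coprime orders is a semidirect product. We work over an algebraically closed
field $\kk$ of characteristic $0$, and all Hopf algebras are finite dimensional.

Consider an exact sequence of Hopf algebras
\begin{equation}\label{ext}
\kk \toto K \toto H \toto L \toto \kk.
\end{equation}
We call it \emph{coprime} if $\gcd(\dim K,\dim L)=1$, and \emph{abelian} if $K$
is commutative and $L$ is cocommutative. The middle term is a bicrossed product
built on $K\otimes L$ from an action, a coaction, a cocycle and a dual cocycle
\cite{AD}. The extension is \emph{split} if both cocycles can be taken trivial,
that is, if $H$ is a bismash product $K\# L$.

In a bismash product, $K\otimes 1$ is a Hopf subalgebra and $1\otimes L$ is a
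coideal subalgebra. The dual is again a bismash product. Hence:
\begin{itemize}
\item[$(*)$] if \eqref{ext} is split, then each of $H$ and $H^*$ has a coideal
subalgebra of dimension $\dim K$ and one of dimension $\dim L$.
\end{itemize}

\subsection*{Splitting up to Morita equivalence}
The known analogue of the Schur--Zassenhaus theorem is due to Natale
\cite[Section 5]{Na07}: a coprime abelian extension is obtained from the
corresponding split extension by twisting the multiplication and the
comultiplication. Its consequence for exponents is discussed in the recent paper
\cite{Li}.

Two Hopf algebras are \emph{Morita equivalent} if their tensor categories of
representations are. Drinfeld twists, cocycle deformations and duality all
preserve the Morita class. So the following would be a weak generalization of
Natale's theorem.

\medskip
\noindent\textbf{Problem.} \emph{Given a coprime extension \eqref{ext}, is $H$
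Morita equivalent to a split extension whose terms have dimensions $\dim K$ and
$\dim L$?}
\medskip

Note that the terms are allowed to change, and to exchange their roles. To our
knowledge the problem has not been decided outside the abelian case. We answer it
in the negative, already when $L$ is the group algebra of a cyclic group and $K$
has prime power dimension.

\begin{thmA}
Let $p$ be a prime and let $m>1$ be an integer prime to $p$. There exists an
exact sequence of semisimple Hopf algebras
\[\kk\toto K\toto H\toto \kk\Zed_m\toto\kk,\qquad \dim K=p^n,\]
with the following properties.
\begin{enumerate}
\item $H$ has no coideal subalgebra of dimension $m$.
\item If $H'$ is Morita equivalent to $H$, then at least one of $H'$ and
${H'}^*$ has no coideal subalgebra of dimension $m$.
\end{enumerate}
In particular, $H$ is not Morita equivalent to a split extension whose kernel or
quotient has dimension $m$.
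\end{thmA}

\subsection*{Application}
Kashina, Sommerh\"auser and Zhu proved Cauchy's theorem for semisimple Hopf
algebras in the form that every prime dividing the dimension divides the exponent
\cite{KSZ}. The literal statement, about group-like elements of prime order, is
false: there are even nontrivial Hopf algebras $H$ such that neither $H$ nor
$H^*$ has a nontrivial group-like element \cite{EGGS}. However, the examples of
\cite{EGGS} are Morita equivalent to group algebras, and a group algebra has
group-like elements of all the expected orders. Our construction shows that the
literal statement can fail throughout a Morita class.

\begin{thmB}
For every prime $p>5$ there exists a semisimple Hopf algebra $H$ of dimension
$120\,p^n$ such that no Hopf algebra Morita equivalent to $H$ has a group-like
element of even order.
\end{thmB}

Our examples are Morita equivalent to pointed fusion categories, and we study
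them through Ostrik's classification of module categories \cite{Os}. The main
step is to find a group $V\rtimes Q$, with $V$ elementary abelian, and a
$3$-cocycle on it, such that $V$ is the sum of two subgroups on which the cocycle
is trivial, but not of two such subgroups stable under $Q$. Cocycles given by
trilinear forms were used to produce noncommutative twisted quantum doubles in
\cite{GMN}. The counting argument of Lemma~\ref{generic} is modelled on
Ol'shanskii's argument for abelian subgroups of $p$-groups \cite{Ol}.

\subsection*{Organization of the text}
In Section~\ref{sect-morita} we describe the Hopf algebras in the Morita class of
a pointed fusion category and compute the possible dimensions of their coideal
subalgebras. The cocycle is constructed in Section~\ref{sect-cocycle}.
Theorems~\ref{main} and~\ref{cauchy} are proved in Section~\ref{sect-main}. In
Section~\ref{sect-fixed} we give a sufficient condition for a cocentral coprime
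extension to split up to twist, and we compare it with our examples.

\subsection*{Conventions and notation}
Our reference for tensor categories is \cite{EGNO}. We write $\rep H$ for the
tensor category of finite dimensional left $H$-modules. A \emph{coideal
subalgebra} may be a left or a right one; the antipode exchanges the two kinds.
The dimensions of the coideal subalgebras of $H$ are the same as for
$H^{\mathrm{op}}$ and $H^{\mathrm{cop}}$, so we do not keep track of the order of
the tensor product in dual categories.

For a finite group $G$ and a normalized cocycle $\omega\in Z^3(G,\kk^\times)$, we
denote by $\vect_G^\omega$ the category of finite dimensional $G$-graded vector
spaces with associativity given by $\omega$. A subgroup of $G$ is
\emph{isotropic} if the restriction of $\omega$ to it is a coboundary.

\section{Hopf algebras in the Morita class of a pointed fusion category}
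\label{sect-morita}

In this section $\V=\vect_G^\omega$.

\subsection{Bimodule categories}
If $F\subset G$ is isotropic, a trivialization of $\omega|_F$ defines a twisted
group algebra in $\V$. We denote such an algebra by $A_F$, leaving the
trivialization implicit. We shall use the following results; see \cite{Os} and
\cite[Sections 7.12 and 9.7]{EGNO}.

\begin{enumerate}
\item[(O1)] The finite tensor categories Morita equivalent to $\V$ are the
bimodule categories $\C_F={}_{A_F}\V_{A_F}$. They are fusion categories of
Frobenius--Perron dimension $|G|$. An object $Y$ of $\C_F$ has Frobenius--Perron
dimension $\dim_\kk Y/|F|$.
\item[(O2)] The indecomposable semisimple $\C_F$-module categories are the
categories ${}_{A_F}\V_{A_E}$, with $E$ isotropic. The dual of $\C_F$ with
respect to ${}_{A_F}\V_{A_E}$ is $\C_E$.
\item[(O3)] A simple object $X$ of ${}_{A_F}\V_{A_E}$ is supported on one double
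coset $FgE$. Those supported on $FgE$ are parametrized by the irreducible
projective representations of $F\cap gEg^{-1}$ for a certain $2$-cocycle. If $X$
corresponds to a representation of degree $\delta$, then
$\dim_\kk X=\delta\,|FgE|$.
\end{enumerate}

\begin{lemma}\label{factorization}
Let $H$ be a Hopf algebra such that $\rep H$ is Morita equivalent to $\V$. Then
there are isotropic subgroups $F_1$, $F_2$ such that
\[G=F_1F_2,\qquad \rep H\simeq\C_{F_1},\qquad \rep H^*\simeq\C_{F_2}.\]
\end{lemma}

\begin{proof}
By (O1) we have $\rep H\simeq\C_{F_1}$. The forgetful functor makes $\vect_\kk$ a
module category over $\rep H$, with dual category $\rep H^*$. By (O2) this module
category is ${}_{A_{F_1}}\V_{A_{F_2}}$ for some $F_2$, and
$\rep H^*\simeq\C_{F_2}$. It has a single simple object, so by (O3) there is a
single double coset.
\end{proof}

Conversely, exact factorizations give rise to Hopf algebras, and normal subgroups
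to exact sequences.

\begin{lemma}\label{existence}
Let $D$, $F$ be isotropic subgroups such that $G=DF$ and $D\cap F=1$. Let $N$ be a
normal subgroup of $G$ containing $D$. Then there exists a semisimple Hopf algebra
$H$ of dimension $|G|$ with $\rep H^*\simeq\C_D$, and a cocentral exact sequence
\[\kk\toto K\toto H\toto\kk[G/N]\toto\kk,\qquad \dim K=|N|.\]
\end{lemma}

\begin{proof}
By (O3) the module category ${}_{A_D}\V_{A_F}$ has a single simple object, so it
defines a fibre functor on $\C_D$. Thus $\C_D\simeq\rep H^*$ for a semisimple Hopf
algebra $H$ of dimension $|G|$.

Every double coset $DgD$ lies in one coset of $N$, so $\C_D$ is faithfully graded
by $G/N$. The projections onto the homogeneous components are nonzero central
orthogonal idempotents $e_x\in H^*$, $x\in G/N$. They add up to $1$ and satisfy
$\Delta(e_x)=\sum_{yz=x}e_y\otimes e_z$. They span a central Hopf subalgebra
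$\kk^{G/N}$ of $H^*$. Dualizing the resulting exact sequence, we obtain the lemma.
\end{proof}

\subsection{Dimensions of coideal subalgebras}

\begin{proposition}\label{dimension}
Let $H$ be a Hopf algebra with $\rep H^*\simeq\C_F$, and let $B$ be a coideal
subalgebra of $H$. Then there are a subgroup $E\subset G$ and a divisor $\delta$
of $|F\cap E|$ such that
\begin{equation}\label{formula}
\dim B=\delta^2\,[F:F\cap E]\,[E:F\cap E].
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $B$ is a right coideal subalgebra. It is then an algebra in the
category of right $H$-comodules, which is $\rep H^*$. Let $\M$ be the category of
right $B$-modules in $\rep H^*$.

By Skryabin's theorem \cite[Theorem 6.1]{Sk}, every object of $\M$ is a free
$B$-module. We have $\Hom_\M(X,Y)=\Hom_B(X,Y)^{H^*}$ and $H^*$ is semisimple, so
$\Hom_\M(X,-)$ is exact for every $X$. Hence $\M$ is semisimple. The
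endomorphisms of the object $B$ of $\M$ are given by the coinvariants of $B$,
which are the scalars, so this object is simple. It generates $\M$ as a module
category, so $\M$ is indecomposable. Its internal endomorphism algebra is $B$.

By (O2) we have $\M\simeq{}_{A_F}\V_{A_{E_0}}$ for some $E_0$. Let $X$ be the
simple bimodule corresponding to $B$, and let $g$ and $\delta$ be as in (O3). Put
$E=gE_0g^{-1}$. Then $\delta$ divides $|F\cap E|$, being the degree of an
irreducible projective representation of that group, and
\[\dim_\kk X=\delta\,|F|\,|E|/|F\cap E|.\]
The internal endomorphism algebra of $X$ is $X\otimes_{A_{E_0}}X^\vee$. Graded
modules over $A_{E_0}$ are free, so this algebra has dimension
$(\dim_\kk X)^2/|E|$ over $\kk$. By (O1), its Frobenius--Perron dimension in
$\C_F$ is
\[\frac{(\dim_\kk X)^2}{|F|\,|E|}=\delta^2\,\frac{|F|\,|E|}{|F\cap E|^2}.\]
This number is $\dim B$.
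\end{proof}

\section{A cocycle with no stable isotropic decomposition}\label{sect-cocycle}

Fix a prime $p$ and a primitive $p$-th root of unity $\zeta\in\kk$.

\subsection{Trilinear forms}
Let $T$ be a trilinear form on an $\F_p$-vector space $U$, and set
\[\Alt T(a_1,a_2,a_3)=\sum_{\sigma\in S_3}\sgn(\sigma)\,
T(a_{\sigma1},a_{\sigma2},a_{\sigma3}).\]
This is an alternating form. Every alternating trilinear form arises in this way,
in any characteristic, since $x\wedge y\wedge z=\Alt(x\otimes y\otimes z)$ for
linear forms $x,y,z$.

The function $\zeta^T$ is a $3$-cocycle on the group $U$. For any $3$-cocycle
$\omega$ on an abelian group, the product
$\prod_\sigma\omega(a_{\sigma1},a_{\sigma2},a_{\sigma3})^{\sgn\sigma}$ depends
only on the cohomology class of $\omega$. Therefore $\Alt T$ vanishes on every
subgroup which is isotropic for $\zeta^T$.

\begin{lemma}\label{generic}
There is a trilinear form $T$ on $V_0=\F_p^{17}$ such that $V_0$ is not the sum of
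two subgroups isotropic for $\zeta^T$.
\end{lemma}

\begin{proof}
The number of subspaces of dimension $9$ in $V_0$ is less than
\[p^{9\cdot 8}\prod_{i\ge1}(1-p^{-i})^{-1}<4p^{72}.\]
Restriction of alternating trilinear forms to such a subspace is a surjective
linear map onto a space of dimension $\binom 93=84$. So the proportion of
alternating forms on $V_0$ which vanish on some subspace of dimension $9$ is less
than $4p^{-12}<1$. Choose $T$ such that $\Alt T$ vanishes on no such subspace.
Then every isotropic subgroup has dimension at most $8$, and two of them cannot
span $V_0$.
\end{proof}

\subsection{The construction}\label{construction}
We fix $V_0$ and $T$ as in Lemma~\ref{generic}, together with the following data:
\begin{itemize}
\item a finite group $Q$ of order prime to $p$;
\item a prime $q$ such that $Q$ has exactly one subgroup $R$ of order $q$;
\item a nonzero finite dimensional $\F_pQ$-module $M$ such that $M^R=0$.
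\end{itemize}
By Maschke's theorem we also have $(M^*)^R=0$. Let $Q$ act trivially on $V_0$, and
consider the $Q$-modules
\[V_1=(V_0\otimes M)\oplus(V_0\otimes M^*),\qquad V=V_0\oplus V_1.\]
Then $V^R=V_0$. We write elements of $V$ as $v=(v_0,v',v'')$.

Let $\widehat T$ be the trilinear map on
$V_0\times(V_0\otimes M)\times(V_0\otimes M^*)$ defined by
\[\widehat T(a,\,b\otimes s,\,c\otimes\mu)=\mu(s)\,T(a,b,c).\]
We define a $Q$-invariant trilinear form on $V$ by
\[\Omega(u,v,w)=T(u_0,v_0,w_0)-\widehat T(u_0,v',w'').\]
Now set $G=V\rtimes Q$ and
\[\omega\bigl((u,x),(v,y),(w,z)\bigr)=\zeta^{\,\Omega(u,\;xv,\;xyw)}.\]
The map $G\to V$, $(u,x)\mapsto u$, is a $1$-cocycle, and the exponent above is
the image of its cup cube under the invariant form $\Omega$. So $\omega$ is a
normalized $3$-cocycle on $G$. Its restriction to $V_0$ is $\zeta^T$.

Choose $s_0\in M$ and $\mu_0\in M^*$ with $\mu_0(s_0)=1$, and put
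\[D=\{(a,\,a\otimes s_0,\,a\otimes\mu_0): a\in V_0\}\subset V.\]

\begin{lemma}\label{splitting}
The subgroups $D$ and $V_1\rtimes Q$ are isotropic, and they form an exact
factorization of $G$.
\end{lemma}

\begin{proof}
On $D$ the two terms of $\Omega$ are equal, so $\omega$ is identically $1$ there.
Both terms vanish when $u_0=0$, so $\omega$ is identically $1$ on $V_1\rtimes Q$.
Lastly, $V=D\oplus V_1$.
\end{proof}

\subsection{Stable subgroups}
For a subgroup $F\subset G$ we write $\overline F$ for its image in $Q$. The group
$F\cap V$ is the unique Sylow $p$-subgroup of $F$. It is stable under
$\overline F$, because $V$ is abelian. In particular, if $q$ divides $|F|$, then
$\overline F$ contains $R$ and $F\cap V$ is stable under $R$.

\begin{proposition}\label{unstable}
Let $F_1$, $F_2$ be isotropic subgroups such that $G=F_1F_2$. Then $F_1\cap V$ and
$F_2\cap V$ are not both stable under $R$.
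\end{proposition}

\begin{proof}
Put $W_i=F_i\cap V$. Taking $p$-parts in the equality
$|G|=|F_1||F_2|/|F_1\cap F_2|$, we get $|V|=|W_1||W_2|/|W_1\cap W_2|$. Thus
$V=W_1+W_2$.

Assume that $W_1$ and $W_2$ are stable under $R$. The operator
$\frac1q\sum_{r\in R}r$ projects $V$ onto $V^R=V_0$, and it maps $W_i$ into
$W_i\cap V_0$. Hence
\[V_0=(W_1\cap V_0)+(W_2\cap V_0).\]
The two summands are contained in $F_1$ and $F_2$, so they are isotropic. This
contradicts Lemma~\ref{generic}.
\end{proof}

The next lemma shows that stability is detected by coideal subalgebras.

\begin{lemma}\label{detect}
Let $H$ be a Hopf algebra with $\rep H^*\simeq\C_F$, for an isotropic subgroup $F$
of $G$. Assume that $H$ has a coideal subalgebra $B$ whose dimension is prime to
$p$ and divisible by $q$. Then $F\cap V$ is stable under $R$. Moreover, any
subgroup $E$ satisfying \eqref{formula} has $E\cap V=F\cap V$.
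\end{lemma}

\begin{proof}
Let $E$ and $\delta$ be as in Proposition~\ref{dimension}. Both indices in
\eqref{formula} are prime to $p$, so $F\cap E$ contains the Sylow $p$-subgroups of
$F$ and of $E$. That is, $F\cap V=E\cap V$. Since $q$ divides $\dim B$ and
$\delta$ divides $|F\cap E|$, the prime $q$ divides $|F|$ or $|E|$. In either case
$F\cap V=E\cap V$ is stable under $R$.
\end{proof}

\section{Non-split coprime extensions}\label{sect-main}

Given data as in Section~\ref{construction}, we apply Lemma~\ref{existence} to the
factorization of Lemma~\ref{splitting}, with $N=V$. We obtain a cocentral coprime
exact sequence of semisimple Hopf algebras
\begin{equation}\label{example}
\kk\toto K\toto H\toto\kk Q\toto\kk,\qquad \dim K=p^{17(1+2\dim M)},
\end{equation}
such that $\rep H^*\simeq\C_D$. In particular, $\rep H$ is Morita equivalent to
$\vect_G^\omega$.

\subsection{Cyclic quotients}

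\begin{theorem}\label{main}
Let $p$ be a prime and let $m>1$ be an integer prime to $p$. There exists an exact
sequence of semisimple Hopf algebras
\[\kk\toto K\toto H\toto \kk\Zed_m\toto\kk,\qquad \dim K=p^n,\]
with the following properties.
\begin{enumerate}
\item $H$ has no coideal subalgebra of dimension $m$.
\item If $H'$ is Morita equivalent to $H$, then at least one of $H'$ and ${H'}^*$
has no coideal subalgebra of dimension $m$.
\end{enumerate}
In particular, $H$ is not Morita equivalent to a split extension whose kernel or
quotient has dimension $m$.
\end{theorem}

\begin{proof}
Let $Q=\Zed_m$, let $q$ be a prime divisor of $m$, and let $R$ be the subgroup of
order $q$. Take $M=\F_p(\xi)$, where $\xi$ is a primitive $m$-th root of unity in
$\overline{\F}_p$, and let a generator of $Q$ act as multiplication by $\xi$. Then
$M^R=0$. Let $H$ be the Hopf algebra of \eqref{example}.

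The subgroup $V_1$ is stable under $R$. By Lemma~\ref{splitting} and
Proposition~\ref{unstable}, $D$ is not. Since $\rep H^*\simeq\C_D$, assertion (1)
follows from Lemma~\ref{detect}.

Let $H'$ be Morita equivalent to $H$, and let $G=F_1F_2$ be the factorization
attached to $H'$ by Lemma~\ref{factorization}. If ${H'}^*$ has a coideal
subalgebra of dimension $m$, then $F_1\cap V$ is stable under $R$ by
Lemma~\ref{detect}. If $H'$ has one, then so is $F_2\cap V$. By
Proposition~\ref{unstable} these cannot both occur, which proves (2). The last
assertion follows from (2) and $(*)$.
\end{proof}

\begin{remark}
The proof gives $n=17(1+2f)$, where $f$ is the multiplicative order of $p$ modulo
$m$. For instance, there is an example of dimension $2p^{51}$ for every odd prime
$p$. We make no claim that these dimensions are minimal.
\end{remark}

\begin{remark}
The proof of (2) works for every group $Q$ as in Section~\ref{construction}, and
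for every dimension which is prime to $p$ and divisible by $q$. So none of the
Hopf algebras $H$ in \eqref{example} is Morita equivalent to a split extension
with a term of dimension $|Q|$.
\end{remark}

\subsection{A Morita class without involutions}

We keep the numbering of the introduction for the second theorem.

\begingroup
\renewcommand{\thetheorem}{4.2}
\begin{theorem}\label{cauchy}
For every prime $p>5$ there exists a semisimple Hopf algebra $H$ of dimension
$120\,p^n$ such that no Hopf algebra Morita equivalent to $H$ has a group-like
element of even order.
\end{theorem}
\endgroup

\begin{proof}
Let $Q=\SL_2(\F_5)$ and $q=2$. The only subgroup of order $2$ in $Q$ is
$R=\{\pm1\}$. Let $M$ be a nonzero $\F_pQ$-module on which $-1\in Q$ acts as
$-\mathrm{id}$, for example the $(-1)$-eigenspace of the regular module. Let $H$
be the Hopf algebra of \eqref{example}.

Let $H'$ be Morita equivalent to $H$, with factorization $G=F_1F_2$ as in
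Lemma~\ref{factorization}. Assume that $H'$ has a group-like element of even
order. Then it contains the Hopf subalgebra $\kk\Zed_2$. By
Proposition~\ref{dimension}, there is a subgroup $E$ such that one of $F_2$ and
$E$ is a subgroup of index $2$ of the other. By Lemma~\ref{detect} we have
$E\cap V=F_2\cap V$, and this group is stable under $R$. So one of
$\overline F_2$ and $\overline E$ is a subgroup of index $2$ of the other.

By Proposition~\ref{unstable}, $F_1\cap V$ is not stable under $R$. Hence
$\overline F_1$ has odd order, and this order is $1$, $3$ or $5$ because $A_5$ has
no subgroup of order $15$. Since $Q=\overline F_1\overline F_2$, the index of
$\overline F_2$ in $Q$ divides $|\overline F_1|$. In particular it is odd, so
$\overline F_2$ is not of index $2$ in any subgroup of $Q$.

It follows that $\overline F_2$ has a subgroup of index $2$. On the other hand
$\overline F_2$ contains $R$, and its image in $A_5$ has index $1$, $3$ or $5$.
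Thus $\overline F_2$ is $\SL_2(\F_5)$, or it is isomorphic to $\SL_2(\F_3)$. The
first group is perfect and the second has abelianization $\Zed_3$. This is a
contradiction.
\end{proof}

\section{Equivariantization and fixed fibre functors}\label{sect-fixed}

Let $Q$ be a finite group and let $\kk\to K\to H\to\kk Q\to\kk$ be a cocentral
exact sequence. Then $Q$ acts on $\rep K$ by tensor autoequivalences $\rho_x$, and
$\rep H$ is the equivariantization $(\rep K)^Q$ \cite[Proposition 3.5]{Na10}. In
particular, $Q$ permutes the isomorphism classes of fibre functors of $\rep K$.
For fibre functors on equivariantizations in general, see \cite{GGM}.

\begin{proposition}\label{fixed}
Assume that $|Q|$ is prime to $\dim K$ and that $Q$ fixes the isomorphism class of
some fibre functor of $\rep K$. Then $H$ is a Drinfeld twist of a split extension
$K'\rtimes Q$, where $K'$ is a Drinfeld twist of $K$ on which $Q$ acts by Hopf
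algebra automorphisms.
\end{proposition}

\begin{proof}
Let $\Phi$ be such a fibre functor and let $K'=\operatorname{End}(\Phi)$, a
Drinfeld twist of $K$. Consider the pairs $(x,u)$, where $x\in Q$ and
$u:\Phi\rho_x\to\Phi$ is a tensor isomorphism. Using the structure isomorphisms
$\rho_x\rho_y\simeq\rho_{xy}$, they form a group $\widetilde Q$. By hypothesis
$\widetilde Q\to Q$ is surjective. Its kernel is the group of tensor automorphisms
of $\Phi$, that is, the group of group-like elements of $K'$. The order of this
kernel divides $\dim K$ by the Nichols--Zoeller theorem.

By the Schur--Zassenhaus theorem for groups, $\widetilde Q\to Q$ has a section
$x\mapsto(x,u_x)$. The isomorphism $u_x$ identifies $\rho_x$ with the pullback
along a Hopf algebra automorphism of $K'$. Since the section is a homomorphism,
these automorphisms define an action of $Q$ on $K'$, and the structure
isomorphisms become identities. Hence
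\[\rep H\simeq(\rep K')^Q\simeq\rep(K'\rtimes Q).\]
Finite dimensional Hopf algebras with equivalent tensor categories of
representations differ by a Drinfeld twist \cite[Section 5.14]{EGNO}, and the
proposition follows.
\end{proof}

So for cocentral coprime extensions, the only obstruction to splitting up to twist
is the absence of a fixed point. In our examples this obstruction does occur.

\begin{corollary}
For all distinct primes $p$ and $q$, there are a semisimple Hopf algebra $K$ of
dimension $p^n$ and an action of $\Zed_q$ on $\rep K$ which permutes the
isomorphism classes of fibre functors freely.
\end{corollary}

\begin{proof}
Take the extension of Theorem~\ref{main} with $m=q$, which is cocentral. If some
class were fixed, Proposition~\ref{fixed} would show that $H$ is Morita equivalent
to a split extension with quotient $\kk\Zed_q$. This contradicts the theorem.
\end{proof}

\end{document}
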